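# A short proof of the five-point Sylvester inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marckert, and Marckert and Rahmani, proved that the probability that five uniform random points of a planar convex body are in convex position is smallest exactly for triangles and largest exactly for ellipses. We give a short proof by hand, including both equality cases. It rests on an exact formula for the change of this probability under Steiner symmetrization and shaking. The sign of the change comes from the fact that a quadrilateral contained in the body has smaller area than the body.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^2$ with non-empty interior, and $|K|$ denotes its area. Let $Q(K)$ be the probability that five independent uniform points of $K$ are the vertices of a convex pentagon. It is invariant under invertible affine maps.

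**Theorem.** *For every convex body $K$,*
$$\frac{11}{36}\;\le\; Q(K)\;\le\; 1-\frac{305}{48\pi^2}.$$
*Equality holds on the left if and only if $K$ is a triangle, and on the right if and only if $K$ is an ellipse.*

This is Theorem 1 of Marckert's preprint [7], where the denominator $48\pi^2$ is misprinted as $(48\pi)^2$. The journal version is by Marckert and Rahmani [8].

### Previous work

Blaschke [1] proved the four-point analogue. He showed that Steiner symmetrization does not decrease the probability of convex position and that shaking does not increase it.

The proof in [7] establishes the same monotonicity for five points. It conditions on all five abscissas, derives a recursion for random points on "combs" of segments, and expands the resulting polynomials with a computer algebra system. Their positivity is then checked through a long list of coefficients and the leading minors of three $3\times3$ matrices of rational functions. I know of no proof outside [7, 8], and the comparisons made here refer to the text of [7]. Marckert and Morin [9] credit the five-point case to [8] and list the case of six or more points as a conjecture.

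### What is new

Let $A$ be the area of the triangle spanned by three independent uniform points of $K$, divided by $|K|$. We start from the identity
$$Q(K)=1-10\,\mathbb E A+10\,\mathbb E A^2 .$$
This is not new: it follows from identities of Buchta [2, 3], and we prove it by a direct count. Each of the two moments is known to be smallest for ellipses and largest for triangles [1, 4, 5]. Those results do not give the Theorem, because the moments enter with opposite signs, and we do not use them.

The new step is Proposition 2. When the vertical chords of a body of area 1 slide vertically, both moments change through the *same square*. The square has weight $1$ in $\mathbb EA^2$ and weight $1/q$ in $\mathbb EA$, where $q$ is the area of a quadrilateral contained in the body. Since $q<1$, the change in the first moment dominates. This replaces the comb recursion and all the computer algebra of [7].

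The use of symmetrization and shaking, with the abscissas held fixed, is Blaschke's idea and is also the framework of [7]. We need no convergence theorem for iterated symmetrizations or shakings. Beyond elementary convexity, the extremal bodies are identified using only Blaschke's selection theorem. The classical values of $\mathbb EA$ for a triangle and a disk are quoted at the end, only to evaluate the two constants.

## 2. From five points to three

**Lemma 1.** $\;Q(K)=1-10\,\mathbb E[A(1-A)]$.

*Proof.* Almost surely no three of the five points are collinear. Among the ten triangles they span, let $N$ be the number that contain exactly one of the two remaining points. A vertex of the convex hull never lies in a triangle spanned by other points. There are three cases.

- If the hull is a pentagon, then $N=0$.
- If the hull is a quadrilateral, the inner point lies in two triangles, one for each diagonal. So $N=2$.
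- If the hull is a triangle, it contains both inner points and is not counted. Each inner point lies in exactly one of the three triangles into which the other inner point divides the hull. So again $N=2$.

Hence $\mathbb EN=2(1-Q(K))$. On the other hand, given three of the points, exactly one of the other two falls in their triangle with probability $2A(1-A)$. Hence $\mathbb EN=20\,\mathbb E[A(1-A)]$. ∎

## 3. Sliding the chords

Let $|K|=1$, and choose orthonormal coordinates. Write
$$K=\{(x,y): a\le x\le b,\ g(x)\le y\le f(x)\},$$
where $f$ is concave, $g$ is convex, and both are continuous. The vertical chords have midpoint height $m=(f+g)/2$ and half-length $h=(f-g)/2$. The function $h$ is concave, and positive on $(a,b)$. The *Steiner symmetral* and the *shaken body* are
$$K^{\rm sym}=\{a\le x\le b,\ |y|\le h(x)\},\qquad K^{\rm sh}=\{a\le x\le b,\ 0\le y\le 2h(x)\}.$$
They are convex bodies of area 1 with the same function $h$ as $K$. Their midpoint functions are $0$ and $h$ respectively.

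Three independent uniform points of $K$, labelled from left to right, can be written as
$$P_i=(x_i,y_i),\qquad y_i=m(x_i)+h(x_i)U_i\qquad(i=1,2,3).$$
Here $U_1,U_2,U_3$ are uniform on $[-1,1]$, independent of each other and of $\mathbf x=(x_1,x_2,x_3)$. The triple $\mathbf x$ has the positive density $48\,h(x_1)h(x_2)h(x_3)$ on the open set $\{a<x_1<x_2<x_3<b\}$. In particular, its law depends only on $h$.

Put $\ell=(x_3-x_1)/2$, and define $t\in(0,1)$ by $x_2=(1-t)x_1+tx_3$. For a function $\varphi$ on $[a,b]$, let
$$\Delta\varphi=\ell\,\bigl(\varphi(x_2)-(1-t)\varphi(x_1)-t\varphi(x_3)\bigr).$$
This is the signed area of the triangle with vertices $(x_i,\varphi(x_i))$. It is linear in $\varphi$, and $\Delta f\ge0\ge\Delta g$.

Finally, let
$$q=2\ell\,h(x_2).$$
This is the area of the quadrilateral whose vertices are $P_1$, $P_3$ and the two ends of the vertical chord through $P_2$. The quadrilateral lies in $K$ and misses the part of $K$ to the left of $x_1$. Therefore
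$$0<q<1. \tag{1}$$

**Proposition 2.** *With the strictly positive weight $w=10\,(1/q-1)$,*
$$Q(K^{\rm sym})-Q(K)=\mathbb E\bigl[w\,(\Delta m)^2\bigr], \tag{2}$$
$$Q(K)-Q(K^{\rm sh})=\mathbb E\bigl[w\,(\Delta f)(-\Delta g)\bigr]. \tag{3}$$
*In particular, $Q(K^{\rm sh})\le Q(K)\le Q(K^{\rm sym})$.*

*Proof.* We have $A=|S|$, where
$$S=\ell\,\bigl(y_2-(1-t)y_1-ty_3\bigr)=C+\tfrac q2\,U_2,$$
$$C=\Delta m-V,\qquad V=\ell\,\bigl((1-t)h(x_1)U_1+t\,h(x_3)U_3\bigr).$$

Fix $\mathbf x,U_1,U_3$. Then $S$ is uniform on $[C-\frac q2,\,C+\frac q2]$. This interval contains $0$, because by convexity the segment $P_1P_3$ meets the vertical chord at $x_2$. Averaging over $U_2$ therefore gives
$$\mathbb E_{U_2}A=\frac{(\frac q2+C)^2+(\frac q2-C)^2}{2q}=\frac q4+\frac{C^2}{q},
\qquad
\mathbb E_{U_2}A^2=\frac{q^2}{12}+C^2 .$$

Now average over $U_1$ and $U_3$. Since $\mathbb E[V\mid\mathbf x]=0$, we obtain
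$$\mathbb E[A-A^2\mid\mathbf x]=\frac q4-\frac{q^2}{12}+\Bigl(\frac1q-1\Bigr)\Bigl(\mathbb E[V^2\mid\mathbf x]+(\Delta m)^2\Bigr).$$
All terms are bounded, because $\mathbb E[V^2\mid\mathbf x]+(\Delta m)^2=\mathbb E[C^2\mid \mathbf x]\le q^2/4$. The function $m$ enters only through $(\Delta m)^2$. So Lemma 1 gives
$$Q(K)=c(h)-\mathbb E\bigl[w\,(\Delta m)^2\bigr],$$
where the number $c(h)$, the weight $w$ and the law of $\mathbf x$ depend only on $h$.

Apply the same formula to $K^{\rm sym}$ and $K^{\rm sh}$:
$$Q(K^{\rm sym})=c(h),\qquad Q(K^{\rm sh})=c(h)-\mathbb E\bigl[w\,(\Delta h)^2\bigr].$$
The first equation gives (2). The second gives (3), because
$$(\Delta h)^2-(\Delta m)^2=\Delta(h+m)\,\Delta(h-m)=(\Delta f)(-\Delta g).\qquad ∎$$

## 4. Proof of the Theorem

### The extrema are attained

This is the standard compactness argument. Fix a triangle $T$ with centroid $0$. Every convex body has an affine image $K$ in which $T$ is an inscribed triangle of largest area. Then $T\subset K\subset -2T$. Indeed, each side of $-2T$ passes through a vertex of $T$ and is parallel to the opposite side of $T$, so a point of $K$ beyond it would give a larger triangle.

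Blaschke's selection theorem [11, §1.8] says that a uniformly bounded sequence of non-empty compact convex sets has a subsequence converging to such a set in the Hausdorff metric. So the convex bodies between $T$ and $-2T$ form a compact family. If $K_j\to K$ in this family, then $\mathbf 1_{K_j}\to\mathbf 1_K$ outside the null set $\partial K$. By dominated convergence,
$$Q(K)=|K|^{-5}\int_{K^5}\mathbf 1\{z_1,\dots,z_5\text{ are in convex position}\}\,dz_1\cdots dz_5$$
is continuous on the family. Hence $Q$ attains its minimum and its maximum over all convex bodies.

### Every minimizer is a triangle

Suppose that $K$ has area 1 and is not a triangle. As $K$ is the convex hull of its extreme points, it has at least four of them. Any four are the vertices of a convex quadrilateral. Choose coordinates in which one diagonal of this quadrilateral is vertical, with abscissa $x_0$. The other two vertices lie on opposite sides of the diagonal, so $a<x_0<b$.

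The ends of the diagonal are extreme points. So they are $(x_0,f(x_0))$ and $(x_0,g(x_0))$, and neither lies between two other points of $K$. Thus $\Delta f>0>\Delta g$ for every triple with $x_2=x_0$. By continuity this holds on a non-empty open set of triples, which has positive probability. By (3), $Q(K^{\rm sh})<Q(K)$, so $K$ is not a minimizer.

### Every maximizer is an ellipse

Let $K$ be a maximizer. After an affine map, we may assume that $|K|=1$ and that a uniform point $(X,Y)$ of $K$ has mean $0$ and covariance matrix a multiple of the identity. These conditions persist when the axes are rotated.

Take any line through $0$ as the $x$-axis. By maximality and (2), $\Delta m=0$ for almost every triple, and by continuity for every triple. So $m$ is affine, say $m(x)=\alpha+\beta x$. Since $\mathbb E[Y\mid X]=m(X)$,
$$0=\mathbb EY=\alpha,\qquad 0=\mathbb E[XY]=\beta\,\mathbb EX^2 .$$
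Hence $m=0$, which means that $K$ is symmetric about the chosen line. A convex body symmetric about every line through $0$ is invariant under all rotations about $0$, and so is a disk.

All triangles are affinely equivalent, and so are all ellipses. Therefore the minimizers of $Q$ are exactly the triangles, and the maximizers are exactly the ellipses.

### The two constants

The first moments are classical, from the nineteenth-century work on the four-point problem (see [6, 10]):
$$\mathbb EA=\frac1{12}\ \text{ for a triangle},\qquad \mathbb EA=\frac{35}{48\pi^2}\ \text{ for a disk}.$$

For the second moments, let $Z_1,Z_2,Z_3$ be independent uniform points of $K$, with covariance matrix $\Sigma$, and put $v_i=(1,Z_i)\in\mathbb R^3$. Then $2|K|A=|\det(v_1,v_2,v_3)|$. Expanding the squared determinant and using independence gives
$$\mathbb E\det(v_1,v_2,v_3)^2=6\det\mathbb E[v_1v_1^{\mathsf T}]=6\det\Sigma,
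\qquad\text{so}\qquad \mathbb EA^2=\frac{3\det\Sigma}{2|K|^2}.$$

The triangle with vertices $(0,0),(1,0),(0,1)$ has variances $1/18$ and covariance $-1/36$, so $\mathbb EA^2=1/72$. The unit disk has $\Sigma=\frac14 I$, so $\mathbb EA^2=3/(32\pi^2)$. Lemma 1 now gives
$$Q(\text{triangle})=1-10\Bigl(\frac1{12}-\frac1{72}\Bigr)=\frac{11}{36},$$
$$Q(\text{ellipse})=1-\frac{10}{\pi^2}\Bigl(\frac{35}{48}-\frac3{32}\Bigr)=1-\frac{305}{48\pi^2}.$$
This completes the proof. ∎

## 5. Remarks

1. Four points are in convex position with probability $1-4\,\mathbb EA$. The proof of Proposition 2 gives (2) and (3) for this probability too, with the weight $w=4/q$. So we also recover the monotonicity theorem [7, Theorem 2], for both four and five points.

2. As an intermediate step, [7] proves monotonicity conditionally on all five abscissas. Our argument bypasses that statement and does not reprove it. We make no claim about six or more points.
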